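\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\newcommand{\pf}{\medbreak\noindent{\it Proof.}\enspace}
\newcommand{\pfof}[1]{\medbreak\noindent{\it Proof of #1.}\enspace}
\newcommand{\Qed}{\hfill$\dashv$\medbreak}

\begin{document}
\title{\bf Consistent Random Fields and Finite Extensions of Euclidean Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
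\maketitle

\begin{abstract}
We determine when a family of partial isometries of a finite Euclidean
configuration extends to symmetries of a larger finite Euclidean
configuration. We prove that the finite affinely independent Euclidean metric
spaces have the Hrushovski property. We also characterize the subtransitive
sets of Leader, Russell and Walters: they are the sets that have a copy on which
$\sum_j x_j\otimes x_j\in\R\otimes_\Q\R$ is constant. Every spherical set with
rational coordinates turns out to be subtransitive, and subtransitivity is
decidable for sets with algebraic coordinates. The proofs replace the Gaussian
field behind a consistent random ordering of Angel, Kechris and Lyons by a
consistent random field that takes only finitely many values.
\end{abstract}

\section{Introduction}
\subsection{Extending Partial Isometries}

Take a finite set of points in Euclidean space, together with some congruences
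between its subsets. Can one add finitely many points, in higher dimensions if
necessary, so that each congruence becomes a symmetry of the whole set?

In what follows, a \dfn{configuration} is a non-empty finite subset $X$ of a
Euclidean space, and a \dfn{copy} of $X$ is an isometric image of $X$ in a
Euclidean space of any dimension. A \dfn{partial isometry} of $X$ is a
distance-preserving map $p\colon A\to X$ with $\emptyset\ne A\subseteq X$. Call
a set $\cP$ of partial isometries \dfn{extendable} if some configuration $Y$
contains a copy of $X$ on which every $p\in\cP$ is the restriction of an
isometry of $Y$ onto itself.

For example, the map $0\mapsto1$, $1\mapsto2$ on $\{0,1,2\}\subset\R$ is not
extendable, since an extension would translate a line. There are arithmetic
obstructions too. Let $\zeta:=(3+4i)/5$ and
$X:=\{1,\zeta,\zeta^2,\zeta^3\}$, and let $p$ multiply the first three points by
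$\zeta$. An extension of $p$ would act on the plane of $X$ as a rotation of
infinite order.

To describe the extendable families, define for $x,y\in\R^m$
\[
[x,y]:=\sum_{j=1}^m x_j\otimes y_j\in\R\otimes_\Q\R\,.
\]
Multiplying out the tensors gives the usual inner product, so $[x,y]$ is a
finer invariant than $\langle x,y\rangle$.

\begin{thm}\label{t.main}
A set $\cP$ of partial isometries of a configuration $X$ is extendable iff $X$
has a copy in some $\R^m$ on which every $p\in\cP$ satisfies the following:
\begin{enumerate}
\item[(i)] $[p(x),p(y)]=[x,y]$ for all $x,y\in\dom p$;
\item[(ii)] each of $p$ and $p^{-1}$ is the restriction of a linear map
$\R^m\to\R^m$ with an integer matrix.
\end{enumerate}
\end{thm}

The matrices in (ii) need not be orthogonal, or even invertible. The rotation
above satisfies (i), so (ii) cannot be omitted.

A class of finite structures has the \dfn{Hrushovski property}, also called
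EPPA, if every member $A$ is a substructure of a member $B$ such that all
isomorphisms between substructures of $A$ extend to automorphisms of $B$. This
was proved for graphs by Hrushovski \cite{Hr} and for metric spaces by Solecki
\cite{So} and Vershik \cite{V}. The examples above show that it fails for the
class of all Euclidean configurations. The natural class to consider instead is
that of the affinely independent ones, studied by Nguyen Van Th\'e \cite{N}.
Whether this class has the Hrushovski property is singled out as an important
open question in \cite[Section 7.3]{Hu}. Jasi\'nski \cite{J} obtained results of
this type for sets of nearly orthogonal vectors. An approximate relative is the
theorem of Lubotzky and Shalom \cite{LS} that representations with finite image
are dense in the unitary dual of a free group.

For $S\subseteq(0,\infty)$, let $\cE_S$ be the class of affinely independent
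configurations whose non-zero distances lie in $S$, regarded as metric spaces.

\begin{thm}\label{t.eppa}
If $S$ is dense in $(0,\infty)$, then $\cE_S$ has the Hrushovski property. In
particular, so does the class of all finite affinely independent Euclidean
metric spaces.
\end{thm}

\subsection{Subtransitive Sets}

A configuration is \dfn{subtransitive} if it has a copy inside a configuration
whose isometry group is transitive. Equivalently, the set of all maps between
one-point subsets is extendable. A subtransitive set is \dfn{spherical}, i.e.,
lies on a sphere.

Leader, Russell and Walters \cite{LRW1} introduced these sets in Euclidean
Ramsey theory, proved that not all spherical sets are subtransitive, and raised
the problem of recognizing those that are. Simplices are subtransitive (see
Karamanlis \cite{Ka}), and so are isosceles trapezoids. On the other hand,
cyclic kites with a transcendental parameter are not \cite{LRW2}, and Eberhard
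\cite{E} showed that almost no set of $d+2$ points on the unit sphere of $\R^d$
is. A recent preprint \cite{O} classifies the Euclidean \emph{Ramsey} sets by a
tensor condition over their coordinate fields, and so precedes us in bringing
tensors to this subject. It shows that the subtransitive sets form a proper
subclass of the Ramsey sets. We identify this subclass, without using the
results of \cite{O}.

\begin{thm}\label{t.sub}
A configuration is subtransitive iff it has a copy in some $\R^m$ on which
$x\mapsto[x,x]$ is constant. In particular, every finite spherical subset of\/
$\Q^d$ is subtransitive.
\end{thm}

As far as we know, the last statement is new even for rational points on a
circle.

For algebraic configurations there is a finite test. Choose an affine basis
$x_0,\dots,x_d\in X$ of the affine hull of $X$, and let $b(x)\in\R^{d+1}$ be the
vector of barycentric coordinates of $x\in X$. Let $K_X$ be the field generated
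by all these coordinates. For a field embedding $\sigma\colon K_X\to\C$, the
\dfn{conjugate} $X^\sigma$ is the set
$\{\sigma b(x):x\in X\}\subset\C^{d+1}$. Call it \dfn{ellipsoidal} if
$v\mapsto H(v,v)$ is constant on it for some positive definite Hermitian form
$H$.

\begin{thm}\label{t.alg}
If $X$ is subtransitive, then $X$ is spherical and all its conjugates are
ellipsoidal. The converse holds whenever $K_X$ is algebraic over $\Q$.
Consequently, there is an algorithm that decides whether a configuration with
algebraic coordinates is subtransitive.
\end{thm}

For instance, the kite with vertices $(\pm1,0)$ and $(a,\pm\sqrt{1-a^2})$ is
subtransitive for $a=1/3$ and for $a=1/\sqrt3$, but not for $a=\sqrt2-1$.
Theorems \ref{t.main} and \ref{t.sub} hold for arbitrary real coordinates, but
we do not obtain an algorithm in that generality.

Our starting point is an idea of Angel, Kechris and Lyons \cite{AKL}: a group of
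symmetries can be studied through \emph{consistent} random objects, whose laws
agree on isomorphic substructures. They compute such laws by applying a random
automorphism of a Hrushovski extension \cite[Section 13]{AKL}. For Euclidean
spaces, following a suggestion of Schulman, they obtain a consistent random
ordering with no finite group at hand, by Gaussian projection
\cite[Section 7]{AKL}. We go from the consistent random object back to the
finite group.

Section \ref{s.fields} shows that this is possible exactly when the Gaussian
field can be replaced by one with finite support. Sections \ref{s.gauss} and
\ref{s.cancel}, which contain the main work, make that replacement. Theorems
\ref{t.main} and \ref{t.sub} are deduced in Section \ref{s.crit} and Theorem
\ref{t.alg} in Section \ref{s.alg}. Section \ref{s.simplex} proves Theorem
\ref{t.eppa} and applies it to isometry groups, and Section \ref{s.open} lists
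some questions.

\section{Consistent Random Fields}\label{s.fields}

Fix $X$ and $\cP$. A finite measure $\mu$ on $\R^X$ is \dfn{consistent} if for
every $p\in\cP$, its images under the two maps $f\mapsto f|_{\dom p}$ and
$f\mapsto f\circ p$ are equal. It is \dfn{isometric} if
\[
\int\big(f(x)-f(y)\big)^2\,d\mu(f)=|x-y|^2\qquad(x,y\in X)\,.
\]
A \dfn{random field} is a random element of $\R^X$. We apply both adjectives to
it through its law.

Suppose that $X\subset\R^m$ lies on a sphere centered at $0$ and that $\xi$ is a
standard Gaussian vector. Then $x\mapsto\langle x,\xi\rangle$ is isometric and
is consistent for every $\cP$. The order of its values is the random ordering of
\cite[Section 7]{AKL}. This field lacks only finite support, as the next
proposition shows. The device of realizing partial maps by permutations of an
auxiliary set is familiar from the proof of Hrushovski's theorem by Herwig and
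Lascar \cite{HL}.

\begin{pro}\label{p.field}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\cP$ is extendable.
\item[(b)] There is a consistent isometric random field with finitely many
values.
\item[(c)] There is a consistent isometric finite measure with finite support.
\item[(d)] $X$ has a copy in some $\R^m$ on which every $p\in\cP$ is the
restriction of a permutation of the coordinates.
\end{enumerate}
\end{pro}

\pf We may assume that $|X|>1$.

(a) $\Rightarrow$ (b). Place the extension $Y$ in $\R^N$ so that it spans and
has centroid $0$. Its isometry group is then a finite group of orthogonal maps.
Choose an element $g$ of this group and an index $j\le N$ uniformly and
independently, and put $F(x):=\sqrt N\,(gx)_j$. This field is isometric. If
$\hat p$ is an isometry of $Y$ extending $p$, then $g\hat p$ has the same law as
$g$, so $F$ is consistent.

(b) $\Rightarrow$ (c) is immediate.

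(c) $\Rightarrow$ (d). Let $T$ be the support of the given measure $\mu$. The
consistent measures on $T$ form a cone in $[0,\infty)^T$ defined by linear
equations with integer coefficients. Such a cone is generated by integer
vectors. Thus $\mu$ is a finite sum $\sum_i c_i\mu_i$, where $c_i>0$ and each
$\mu_i$ is consistent and integer-valued. Form a list $f_1,\dots,f_m$ by
writing down the function $\sqrt{c_i}\,f$ exactly $\mu_i(f)$ times, for each $i$
and each $f\in T$. Since $\mu$ is isometric,
$x\mapsto(f_1(x),\dots,f_m(x))$ preserves distances. Since every $\mu_i$ is
consistent, the list $(f_j\circ p)_j$ is a rearrangement of the list
$(f_j|_{\dom p})_j$. This is (d).

(d) $\Rightarrow$ (a). Let $Y$ be the union of the images of $X$ under all
permutations of the coordinates.
\Qed

An isometric field must respect every affine relation among the points of $X$,
so one cannot simply round the values of the Gaussian field. We shall instead
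discretize the whole function within a lattice, using the following result.
Homomorphisms of abelian groups are extended linearly to their tensor products
with $\Q$ and $\R$.

\begin{thm}\label{t.disc}
Let $\Lambda,M_1,\dots,M_\ell$ be free abelian groups of finite rank, and let
$\alpha_i,\beta_i\colon\Lambda\to M_i$ be surjective homomorphisms. Let $G$ be a
centered Gaussian vector with full support in $\Lambda\otimes_\Z\R$ such that
$\alpha_iG$ and $\beta_iG$ have the same law for every $i$. Then there is a
finitely supported finite measure $\mu$ on $\Lambda$ such that
\[
(\alpha_i)_*\mu=(\beta_i)_*\mu\quad\text{for every $i$}
\qquad\text{and}\qquad
\sum_{z\in\Lambda}\mu(z)\,\psi(z)^2=\E\big[\psi(G)^2\big]
\]
for every homomorphism $\psi\colon\Lambda\to\R$.
\end{thm}

The proof has two parts. A wide discrete Gaussian satisfies the marginal
equations up to a very small error (Section \ref{s.gauss}). That error can be
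cancelled exactly by adding mass at finitely many points (Section
\ref{s.cancel}).

\section{Discrete Gaussian Measures}\label{s.gauss}

The induction in the next section needs a setting that is closed under
conditioning. In these two sections, a \dfn{space} is a finite-dimensional
vector space over $\Q$ with a positive definite $\Q$-valued inner product. We
write $\pi_U$ for the orthogonal projection onto a subspace $U$, and
$U\ominus W:=U\cap W^\perp$ when $W\subseteq U$. A \dfn{lattice} in a space is a
finitely generated subgroup that spans it, and a \dfn{grid} is a coset of a
lattice. If $\Lambda$ is a grid, then $\Lambda^\circ:=\Lambda-\Lambda$ is its
lattice. Every ball contains finitely many points of $\Lambda$, and
$\pi_U\Lambda$ is a grid in $U$.

A \dfn{system} consists of finitely many spaces $V_a$, regarded as disjoint, a
grid $\Lambda_a$ in each of them, and a finite indexed family of links. A
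\dfn{link} is a linear isometry $g$ from a subspace $U_g\subseteq V_a$ onto a
subspace $U'_g\subseteq V_b$, where $a=b$ is allowed, such that
\[
g\big(\pi_{U_g}\Lambda_a\big)=\pi_{U'_g}\Lambda_b\,.
\]
The \dfn{dimension} of the system is $\max_a\dim V_a$.

A \dfn{weight} is a finitely supported real function $\nu$ on
$\bigsqcup_a\Lambda_a$. Its marginal on a subspace $U\subseteq V_a$ is
$\nu_U(t):=\sum\{\nu(z):z\in\Lambda_a,\ \pi_Uz=t\}$. Its \dfn{discrepancy} is
the function
\[
\partial\nu(g,t):=\nu_{U_g}(t)-\nu_{U'_g}(gt)\,,
\]
defined for links $g$ and points $t$ of the projected grid in $U_g$. Let $\cD$
be the real vector space of all discrepancies of weights.

For weights and discrepancies, $\|\cdot\|$ is the $\ell^1$-norm. The
\dfn{radius} $\rad\nu$ is the largest $|z|$ with $\nu(z)\ne0$, and $\rad D$ is
the largest $|t|$ with $D(g,t)\ne0$ for some $g$. The zero function has radius
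$0$. If there are $\ell$ links, then
\begin{equation}\label{e.trivial}
\|\partial\nu\|\le2\ell\|\nu\|\qquad\text{and}\qquad
\rad\partial\nu\le\rad\nu\,.
\end{equation}

The next lemma rests on the standard smoothing estimate for lattice Gaussians;
see, e.g., \cite{MR}.

\begin{lem}\label{l.gauss}
For every system of dimension $n$, there are $c>0$ and weights $\gamma_s\ge0$
$(s\ge1)$ with the following properties as $s\to\infty$:
\begin{enumerate}
\item[(i)] $\rad\gamma_s\le s^2$ and $\|\partial\gamma_s\|=O(e^{-cs^2})$;
\item[(ii)] $s^{n+1}\gamma_s(z)\to\infty$ for every $z\in\bigsqcup_a\Lambda_a$;
\item[(iii)] $s^{-2}\sum_{z\in\Lambda_a}\gamma_s(z)\langle z,v\rangle^2\to|v|^2$
for every $a$ and $v\in V_a$.
\end{enumerate}
\end{lem}

\pf For a grid $\Gamma$ in a space of dimension $k$, Poisson summation gives
\begin{equation}\label{e.poisson}
\sum_{z\in\Gamma}e^{-|z|^2/2s^2}
=\frac{(2\pi s^2)^{k/2}}{\operatorname{covol}\Gamma^\circ}
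\big(1+O(e^{-cs^2})\big)\,,
\end{equation}
with constants that depend only on $\Gamma^\circ$. Indeed, the relative error is
at most the sum of $e^{-2\pi^2s^2|\xi|^2}$ over the non-zero $\xi$ in the dual
lattice. Let $\theta_s^\Gamma$ be the probability measure on $\Gamma$
proportional to $e^{-|z|^2/2s^2}$.

Let $U\subseteq V_a$ and $t\in\pi_U\Lambda_a$. The points of $\Lambda_a$ that
project to $t$ are the points $t+y$, where $y$ runs through a coset of
$\Lambda_a^\circ\cap U^\perp$ in $U^\perp$. Since $|t+y|^2=|t|^2+|y|^2$,
\eqref{e.poisson} shows that the marginal of $\theta_s^{\Lambda_a}$ at $t$ is
$e^{-|t|^2/2s^2}\big(1+O(e^{-cs^2})\big)$ times a factor independent of $t$. The
error is uniform in $t$. Hence this marginal is within $O(e^{-cs^2})$ of
$\theta_s^{\pi_U\Lambda_a}$ in $\ell^1$. A link $g$ carries
$\theta_s^{\pi_{U_g}\Lambda_a}$ exactly to $\theta_s^{\pi_{U'_g}\Lambda_b}$.

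On each $\Lambda_a$, let $\gamma_s$ be the restriction of
$\theta_s^{\Lambda_a}$ to $\{|z|\le s^2\}$. For $|z|>s^2$ we have
$e^{-|z|^2/2s^2}\le e^{-s^2/4}e^{-|z|^2/4s^2}$, so by \eqref{e.poisson} the
discarded mass is $O(e^{-s^2/4})$. This proves (i), after decreasing $c$. Part
(ii) follows from \eqref{e.poisson}, and (iii) is the convergence of Riemann
sums to a Gaussian integral.
\Qed

\section{Cancelling the Discrepancy}\label{s.cancel}

We now show that any discrepancy of a signed weight is also the discrepancy of a
non-negative weight of controlled size.

\begin{pro}\label{p.cancel}
For every system, there is a constant $C$ such that the following holds. If
$r\ge1$ and $D\in\cD$ has radius at most $r$, then there is a weight $\mu\ge0$
with
\[
\partial\mu=D\,,\qquad\rad\mu\le Cr\,,\qquad\|\mu\|\le e^{C\sqrt r}\|D\|\,.
\]
\end{pro}

The plan is to move the discrepancy toward the origin until only a
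finite-dimensional problem remains. Mass placed near a distant point of a
subspace $W$ projects much closer to the origin in any subspace transverse to
$W$. The subspaces that contain $W$ form a system of smaller dimension, to which
induction applies. We begin by constructing these smaller systems.

A \dfn{move} is a composition of restrictions of links and of their inverses to
subspaces. Identity maps count as moves. The \dfn{faces} are the members of the
smallest family of subspaces that contains every $U_g$ and $U'_g$, is closed
under intersection within each $V_a$, and is closed under taking images by
moves.

\begin{lem}\label{l.faces}
There are finitely many faces, and finitely many moves between faces.
\end{lem}

\pf Let $L_a:=\{v\in V_a:\langle v,\Lambda_a^\circ\rangle\subseteq\Z\}$. For a
subspace $U\subseteq V_a$, the lattice $L_a\cap U$ is dual in $U$ to
$\pi_U\Lambda_a^\circ$. Hence a link $g$ maps $L_a\cap U_g$ onto
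$L_b\cap U'_g$. Given a subspace $W\subseteq V_a$, choose a basis of $W$ in
$L_a$. A move with domain $W$ sends these vectors to vectors of the same lengths
in some $L_b$. So there are only finitely many moves with domain $W$.

A face of dimension $k$ is the image under a move of some $U_g$, of some $U'_g$,
or of the intersection of two faces of dimension greater than $k$. The lemma
follows by downward induction on $k$.
\Qed

An \dfn{anchor} is a pair $q=(W,w)$, where $W\subseteq V_a$ is a non-zero face
and $w\in\pi_W\Lambda_a$. If $g$ is a link and $W\subseteq U_g$, then
$gq:=(gW,gw)$ is again an anchor, because $g\pi_W=\pi_{gW}g$ on $U_g$. The same
holds for inverses of links, and hence for moves. Two anchors are in the same
\dfn{class} if a move takes one to the other.

To each class $O$ we attach a \dfn{derived system}. It has one space for each
$q=(W,w)\in O$, namely $V_a\ominus W$, with the grid
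\[
\Lambda_q:=\{y\in V_a\ominus W:w+y\in\Lambda_a\}\,.
\]
For each link $g$ and each $q=(W,w)\in O$ with $W\subseteq U_g$, it has the link
\[
g_q\colon U_g\ominus W\to U'_g\ominus gW
\]
obtained by restricting $g$. This goes from the space of $q$ to the space of
$gq$. It is indeed a link, since
\[
\pi_{U_g\ominus W}\Lambda_q=\{t-w:t\in\pi_{U_g}\Lambda_a,\ \pi_Wt=w\}
\]
and $g$ maps this set onto the corresponding set for $gq$.

For $D\in\cD$, define
\[
D^O(g_q,y):=D(g,w+y)\,.
\]
If $D=\partial\nu$, then $D^O$ is the discrepancy, in the derived system, of the
weight given on each $\Lambda_q$ by $y\mapsto\nu(w+y)$.

\begin{lem}\label{l.derived}
A system has finitely many derived systems up to isomorphism, and they all have
smaller dimension than the system itself.
\end{lem}

\pf By Lemma \ref{l.faces}, the classes have bounded size, and the spaces and
the maps $g_q$ come from a finite list. The grid $\Lambda_q$ is a coset of
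$\Lambda_a^\circ\cap W^\perp$ contained in $\pi_{W^\perp}\Lambda_a$. There are
finitely many such cosets, because $\Lambda_a^\circ\cap W^\perp$ and
$\pi_{W^\perp}\Lambda_a^\circ$ are lattices in the same rational space. The
dimension drops because $W\ne0$.
\Qed

\begin{lem}\label{l.push}
Suppose that Proposition \ref{p.cancel} holds for all systems of dimension less
than $n$. For every system of dimension $n$, there are $r_0,C_1\ge1$ such that
if $r\ge1$ and $D\in\cD$ has radius at most $r$, then some weight $\mu\ge0$
satisfies
\[
\rad(D+\partial\mu)\le r_0\,,\qquad\rad\mu\le2r\,,\qquad
\|\mu\|+\|D+\partial\mu\|\le e^{C_1\sqrt r}\|D\|\,.
\]
\end{lem}

\pf If $n=0$, take $\mu=0$. Let $n\ge1$. By Lemma \ref{l.derived}, Proposition
\ref{p.cancel} holds with one constant $C_0\ge1$ for all the derived systems.

\smallskip
{\it Choice of constants.} As there are finitely many faces, there is
$\rho\in(0,1)$ such that $|\pi_Uv|\le\rho|v|$ whenever $U,W$ are faces of one
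space and $v\in W\ominus(W\cap U)$. For such $v$, the vector $\pi_Uv$ is
orthogonal to $W\cap U$. Therefore
\begin{equation}\label{e.angle}
|\pi_Uw|^2\le\rho^2|w|^2+(1-\rho^2)|\pi_{W\cap U}w|^2\qquad(w\in W)\,.
\end{equation}
Put $\kappa_0:=0$. For $k=1,\dots,n$ in turn, let
$\lambda_k:=\big(\rho^2+(1-\rho^2)\kappa_{k-1}^2\big)^{1/2}$, so that
$\kappa_{k-1}<\lambda_k<1$. Choose $\kappa_k<1$ so close to $1$ that
\[
\lambda_k+C_0\delta_k\le\kappa_k\,,\qquad\text{where }
\delta_k:=(1-\kappa_k^2)^{1/2}\,.
\]
Let $r_0:=\max_k1/\delta_k$. If $r<r_0$, we take $\mu=0$, so assume that
$r\ge r_0$.

Say that $D\in\cD$ is \dfn{$k$-clean} if $\rad D\le r$ and $D(g,t)=0$ whenever
some face $W\subseteq U_g$ of dimension at most $k$ has $|\pi_Wt|>\kappa_kr$.
The given $D$ is $0$-clean. An $n$-clean discrepancy has radius at most
$\kappa_nr$, as we see by taking $W=U_g$.

\smallskip
{\it From $(k-1)$-clean to $k$-clean.} Let $D$ be $(k-1)$-clean. Call an anchor
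$(W,w)$ \dfn{active} if
\[
\dim W=k\,,\qquad\kappa_kr<|w|\le r\,,\qquad
|\pi_{W'}w|\le\kappa_{k-1}r\ \text{ for all faces }W'\subsetneq W\,.
\]
There are finitely many active anchors, and they form a union of classes. Let
$(W,w)$ be active and let $U$ be a face of the same space. By \eqref{e.angle},
\begin{equation}\label{e.inward}
W\not\subseteq U\ \text{ and }\ |y|\le C_0\delta_kr
\quad\Longrightarrow\quad
|\pi_U(w+y)|\le(\lambda_k+C_0\delta_k)r\le\kappa_kr\,.
\end{equation}

Let $A(g,t)$ be the set of active anchors $(W,w)$ with $W\subseteq U_g$ and
$\pi_Wt=w$. We claim that
\begin{equation}\label{e.one}
|A(g,t)|\le1\qquad\text{if }|t|\le r\,.
\end{equation}
Indeed, if $(W,w)\in A(g,t)$, then $|t-w|^2=|t|^2-|w|^2\le\delta_k^2r^2$. No
other face $U$ of dimension $k$ contains $W$, so \eqref{e.inward} gives
$|\pi_Ut|\le\kappa_kr$, and $(U,\pi_Ut)$ is not active.

Let $O$ be an active class. The same computation of $|t-w|$ shows that
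$\rad D^O\le\delta_kr$, and $\delta_kr\ge1$. Thus the derived system has a
non-negative weight with discrepancy $-D^O$, radius at most $C_0\delta_kr$, and
norm at most $e^{C_0\sqrt r}\|D^O\|$. Write $\mu^q$ for its part on $\Lambda_q$.
Transport $\mu^q$ to $\Lambda_a$ by $y\mapsto w+y$, and let $\mu$ be the sum of
the transported weights over all active anchors $q$. By \eqref{e.one}, the sum
of $\|D^O\|$ over the active classes is at most $\|D\|$. Hence
\begin{equation}\label{e.size}
\rad\mu\le2r\qquad\text{and}\qquad\|\mu\|\le e^{C_0\sqrt r}\|D\|\,.
\end{equation}

Now let $|t|>\kappa_kr$. By \eqref{e.inward}, anchors with
$W\not\subseteq U_g$ contribute nothing to $\mu_{U_g}(t)$. If $W\subseteq U_g$
and $y\perp W$, then $\pi_{U_g}(w+y)=w+\pi_{U_g\ominus W}\,y$. Therefore
\[
\mu_{U_g}(t)=\sum_{q=(W,w)\in A(g,t)}\mu^q_{U_g\ominus W}(t-w)\,.
\]
The same reasoning applies to $U'_g$ and $gt$. The anchors that occur there are
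exactly the $gq$ with $q\in A(g,t)$, so
\[
\mu_{U'_g}(gt)=\sum_{q=(W,w)\in A(g,t)}\mu^{gq}_{U'_g\ominus gW}\big(g(t-w)\big)\,.
\]
For each $q$, the difference of the two summands is $-D^O(g_q,t-w)=-D(g,t)$,
where $O$ is the class of $q$. Thus $D':=D+\partial\mu\in\cD$ satisfies
\begin{equation}\label{e.new}
D'(g,t)=\big(1-|A(g,t)|\big)D(g,t)\qquad\text{for }|t|>\kappa_kr\,.
\end{equation}

We check that $D'$ is $k$-clean. By \eqref{e.new}, $\rad D'\le r$. Suppose that
a face $W\subseteq U_g$ of dimension at most $k$ has $|\pi_Wt|>\kappa_kr$. Then
\eqref{e.new} applies, and there is nothing to prove if $D(g,t)=0$. Otherwise,
since $D$ is $(k-1)$-clean, we have $|t|\le r$ and
$|\pi_{W'}t|\le\kappa_{k-1}r$ for all faces $W'\subseteq U_g$ of dimension less
than $k$. So $\dim W=k$ and $(W,\pi_Wt)\in A(g,t)$. By \eqref{e.one} and
\eqref{e.new}, $D'(g,t)=0$.

\smallskip
{\it Iteration.} By \eqref{e.trivial} and \eqref{e.size}, the step from $D$ to
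$D'$ satisfies $\|\mu\|+\|D'\|\le e^{C'\sqrt r}\|D\|$, where $C'$ depends only
on the system. When several steps are performed in succession and their weights
are added, these factors multiply. The steps $k=1,\dots,n$ reduce the bound on
the radius from $r$ to $\kappa_nr$. Repeat them with $\kappa_nr$,
$\kappa_n^2r,\dots$ in place of $r$ until the bound is below $r_0$. The total
factor is at most $\exp\big(nC'\sqrt r\sum_{j\ge0}\kappa_n^{j/2}\big)$, which
has the required form.
\Qed

\pfof{Proposition \ref{p.cancel}}
We use induction on the dimension $n$, so that Lemma \ref{l.push} is available.
(For $n=0$ its hypothesis is vacuous.) Let
\[
\cD_0:=\{D\in\cD:\rad D\le r_0\}\,,\qquad
\cD_0^+:=\cD_0\cap\{\partial\mu:\mu\ge0\}\,.
\]
Then $\cD_0$ is a finite-dimensional vector space and $\cD_0^+$ is a convex
cone in it.

We claim that $\cD_0^+$ is dense in $\cD_0$. Let $D=\partial\nu\in\cD_0$. By
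Lemma \ref{l.gauss}(ii), $\nu+s^{n+1}\gamma_s\ge0$ for large $s$. Apply Lemma
\ref{l.push} to $s^{n+1}\partial\gamma_s$ with $r=s^2$. It gives $\mu_s\ge0$
such that $D_s:=s^{n+1}\partial\gamma_s+\partial\mu_s$ lies in $\cD_0$ and
\[
\|D_s\|=O\big(e^{C_1s}s^{n+1}e^{-cs^2}\big)\to0\,.
\]
Since $D+D_s=\partial(\nu+s^{n+1}\gamma_s+\mu_s)\in\cD_0^+$, the claim follows.

A dense convex subset of a finite-dimensional space is the whole space, so
$\cD_0^+=\cD_0$. Fix a basis of $\cD_0$, and choose non-negative weights whose
discrepancies are the basis vectors and their negatives. Taking non-negative
combinations of them, we find $C_2$ such that every $D_0\in\cD_0$ is the
discrepancy of a non-negative weight of radius at most $C_2$ and norm at most
$C_2\|D_0\|$.

Finally, given $D$ and $r$ as in the proposition, apply Lemma \ref{l.push} to
$-D$ to get $\mu_1\ge0$ with $D_0:=D-\partial\mu_1\in\cD_0$. Choose $\mu_2\ge0$
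as above with $\partial\mu_2=D_0$. Then $\mu:=\mu_1+\mu_2$ has discrepancy $D$,
radius at most $\max\{2r,C_2\}$, and norm at most
$(1+C_2)e^{C_1\sqrt r}\|D\|$.
\Qed

\pfof{Theorem \ref{t.disc}}
Choose bases, so that $\Lambda=\Z^n$ and $\alpha_i,\beta_i$ are integer
matrices. Let $\mathcal Q$ be the space of real symmetric matrices $\Sigma$ with
$\alpha_i\Sigma\alpha_i^{\mathsf T}=\beta_i\Sigma\beta_i^{\mathsf T}$ for all
$i$. Its positive definite members form an open subset $\mathcal Q^+$, which
contains the covariance matrix of $G$. Let $\mathcal C\subseteq\mathcal Q$ be
the convex cone of matrices $\sum_z\mu(z)zz^{\mathsf T}$, where $\mu\ge0$ is
finitely supported and $(\alpha_i)_*\mu=(\beta_i)_*\mu$ for all $i$. It suffices
to show that $\mathcal Q^+\subseteq\mathcal C$.

A convex subset of $\mathcal Q$ contains the interior of its closure, and the
rational matrices are dense in $\mathcal Q$. So we need only show that every
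rational $\Sigma\in\mathcal Q^+$ is in the closure of $\mathcal C$.

Give $\Q^n$ the inner product $u^{\mathsf T}\Sigma^{-1}v$, for which the
Gaussian with covariance $\Sigma$ is standard. Put
\[
U_i:=(\ker\alpha_i)^\perp,\qquad U'_i:=(\ker\beta_i)^\perp,\qquad
g_i:=(\beta_i|_{U'_i})^{-1}\circ\alpha_i|_{U_i}\,.
\]
We have $\alpha_i=\alpha_i\pi_{U_i}$ and $\beta_i=\beta_i\pi_{U'_i}$. Since
$\Sigma\in\mathcal Q$, the bijection $g_i$ carries the standard Gaussian on
$U_i\otimes\R$ to that on $U'_i\otimes\R$, so it is an isometry. Since
$\alpha_i\Lambda=M_i=\beta_i\Lambda$, it maps $\pi_{U_i}\Lambda$ onto
$\pi_{U'_i}\Lambda$. We thus have a system with the single grid $\Lambda$, and
$\partial\mu=0$ means that $(\alpha_i)_*\mu=(\beta_i)_*\mu$ for all $i$.

By Proposition \ref{p.cancel} and Lemma \ref{l.gauss}(i), there is $\mu_s\ge0$
with $\partial\mu_s=-\partial\gamma_s$, radius $O(s^2)$, and norm
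$O(e^{Cs-cs^2})$. Its second moments tend to $0$. By Lemma \ref{l.gauss}(iii),
the element of $\mathcal C$ given by $s^{-2}(\gamma_s+\mu_s)$ therefore tends to
$\Sigma$.
\Qed

\section{The Extension Criterion}\label{s.crit}

\pfof{Theorem \ref{t.main}}
Permutations of the coordinates satisfy (i) and (ii), so necessity follows from
Proposition \ref{p.field}.

Conversely, let $X\subset\R^m$ satisfy (i) and (ii). Let $f_1,\dots,f_m\in\R^X$
be the coordinate functions, and let $\Lambda$ be the additive group that they
generate. It is free of finite rank, although it need not be discrete in $\R^X$.
For $p\in\cP$ with domain $A$, define $\alpha_p,\beta_p\colon\Lambda\to\R^A$ by
$\alpha_pf:=f|_A$ and $\beta_pf:=f\circ p$. Condition (ii) says that each
$\beta_pf_j$ is an integer combination of the $\alpha_pf_k$, and conversely.
Hence $\alpha_p$ and $\beta_p$ have the same image $M_p$.

Let $\xi_1,\dots,\xi_m$ be independent standard normal variables, and put
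\[
G:=\sum_jf_j\otimes\xi_j\in\Lambda\otimes_\Z\R\,.
\]
This has full support, since the $f_j$ generate $\Lambda$. The covariance
tensors of $\alpha_pG$ and $\beta_pG$ are the elements
\[
\sum_j\alpha_pf_j\otimes\alpha_pf_j\qquad\text{and}\qquad
\sum_j\beta_pf_j\otimes\beta_pf_j
\]
of $M_p\otimes_\Z M_p$. A $\Z$-basis of $M_p$ is linearly independent over $\Q$,
so the natural map
\[
M_p\otimes_\Z M_p\to\R^A\otimes_\Q\R^A=(\R\otimes_\Q\R)^{A\times A}
\]
is injective. It sends the two covariance tensors to the matrices
$\big([x,y]\big)_{x,y\in A}$ and $\big([p(x),p(y)]\big)_{x,y\in A}$, which are
equal by (i). Thus $\alpha_pG$ and $\beta_pG$ have the same law.

Theorem \ref{t.disc} now gives a consistent measure with finite support in
$\Lambda\subset\R^X$. For $\psi(f):=f(x)-f(y)$, we have
$\E[\psi(G)^2]=\sum_j(x_j-y_j)^2$, so this measure is isometric. Proposition
\ref{p.field} completes the proof.
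\Qed

\pfof{Theorem \ref{t.sub}}
Apply Theorem \ref{t.main} to the maps between one-point subsets. For these, (i)
says that $[x,x]$ is constant. It remains to see that (ii) can be arranged. List
all the real numbers that occur as coordinates of points of $X$, and append this
same list to every point. Distances are unchanged and $[x,x]$ remains constant.
For any two of the new points $x,x'$, every coordinate of $x'$ is equal to some
coordinate of $x$. So a matrix of zeros and ones sends $x$ to $x'$.

If $X\subset\Q^d$ is spherical, then the possible centers are the solutions of a
system of rational linear equations, so one of them is rational. After
translating it to $0$, we have $[x,x]=|x|^2(1\otimes1)$, which is constant.
\Qed

The isometry group of a Euclidean lattice is finite. Theorem \ref{t.disc} also
gives a version of this fact for partial isometries. A subgroup $A$ of a free
abelian group $L$ is \dfn{primitive} if $L/A$ is torsion-free.

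\begin{cor}
Let $L$ be a discrete subgroup of\/ $\R^n$ of rank $n$, and let
$p_i\colon A_i\to B_i$ be finitely many isometric isomorphisms between primitive
subgroups of $L$. There is a linear isometric embedding $\R^n\to\R^m$ under
which every $p_i$ becomes the restriction of a permutation of the coordinates.
\end{cor}

\pf Let $\Lambda:=\operatorname{Hom}(L,\Z)$ and
$M_i:=\operatorname{Hom}(A_i,\Z)$. By primitivity, the maps $f\mapsto f|_{A_i}$
and $f\mapsto f\circ p_i$ are onto $M_i$. Apply Theorem \ref{t.disc} to the
functional $G:=\langle\cdot,\xi\rangle$, where $\xi$ is a standard Gaussian
vector in $\R^n$. From the resulting measure, form a list $f_1,\dots,f_m$ as in
the proof of Proposition \ref{p.field}, (c) $\Rightarrow$ (d). Its entries are
linear functionals, and they are the coordinates of the required embedding.
\Qed

\section{Algebraic Configurations}\label{s.alg}

When $K_X$ is a number field, the Gaussian vector in Theorem \ref{t.disc} can be
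assembled from independent Gaussian projections, one for each conjugate of $X$.

\pfof{Theorem \ref{t.alg}}
Write $K:=K_X$. Suppose that $X$ is subtransitive. By Proposition
\ref{p.field}, we may assume that the points of $X\subset\R^m$ are obtained from
one another by permuting coordinates. In particular, $X$ is spherical. After
appending a coordinate equal to $1$, we may also assume that the affine basis
$x_0,\dots,x_d$ is linearly independent.

An embedding $\sigma\colon K\to\C$ extends to the finitely generated field
obtained by adjoining the coordinates of the points. The vectors $\sigma x$ are
still permutations of one another, so they have equal norms. The vectors
$\sigma x_0,\dots,\sigma x_d$ are linearly independent, because a non-zero minor
remains non-zero. Finally,
$\sigma x=\sum_i\sigma b_i(x)\,\sigma x_i$. Hence
$v\mapsto\big|\sum_iv_i\,\sigma x_i\big|^2$ is positive definite and constant on
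$X^\sigma$.

For the converse, let $K$ be a number field with ring of integers $\cO$. Let
$\sigma$ range over the real embeddings and one embedding from each complex
conjugate pair, and let $K_\sigma$ be $\R$ or $\C$ accordingly. Choose a
positive definite Hermitian form $H_\sigma$ that is constant on $X^\sigma$. For
the inclusion $\iota\colon K\to\R$, we make a particular choice. Since $X$ is
spherical, we can place it on a sphere centered at $0$ with $0$ outside the
affine hull of $X$. We then take $H_\iota(v,v):=\big|\sum_iv_ix_i\big|^2$.

For $u\in K^{d+1}$ and $x\in X$, put $\alpha_x(u):=\sum_iu_ib_i(x)$, and let
\[
\Lambda:=\{u\in K^{d+1}:\alpha_x(u)\in\cO\text{ for all }x\in X\}\,.
\]
This is a subgroup of finite index in $\cO^{d+1}$. Every
$\alpha_x\colon\Lambda\to\cO$ is onto, because $\alpha_x(c,\dots,c)=c$. Under
the usual identifications
\[
\cO\otimes_\Z\R=\prod_\sigma K_\sigma\,,\qquad
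\Lambda\otimes_\Z\R=\prod_\sigma K_\sigma^{d+1}\,,
\]
the map $\alpha_x$ sends $(u_\sigma)_\sigma$ to
$\big(u_\sigma\cdot\sigma b(x)\big)_\sigma$, where the dot is the bilinear
product.

Choose independent centered Gaussian vectors $G_\sigma\in K_\sigma^{d+1}$ with
$\E|G_\sigma\cdot v|^2=H_\sigma(v,v)$ for all $v\in K_\sigma^{d+1}$. For complex
$\sigma$, take $G_\sigma$ to be circularly symmetric. Then
$G:=(G_\sigma)_\sigma$ has full support. The law of
$G_\sigma\cdot\sigma b(x)$ is determined by its variance, so the law of
$\alpha_xG$ does not depend on $x$.

Apply Theorem \ref{t.disc} to all the pairs $(\alpha_x,\alpha_y)$, and push the
resulting measure to $\R^X$ by $u\mapsto(\alpha_x(u))_{x\in X}$. The image is
consistent for the maps between one-point subsets. It is isometric, since for
$\psi:=\iota\circ(\alpha_x-\alpha_y)$,
\[
\E\big[\psi(G)^2\big]=\E\big[\big(G_\iota\cdot(b(x)-b(y))\big)^2\big]=|x-y|^2\,.
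\]
By Proposition \ref{p.field}, $X$ is subtransitive.

If the coordinates of $X$ are given real algebraic numbers, then one can compute
$K$ and its finitely many embeddings. The assertions that $X$ is spherical and
that $X^\sigma$ is ellipsoidal are first-order sentences about $\R$ with
algebraic parameters. They are decidable by Tarski's theorem \cite{T}.
\Qed

For four points, the test reduces to counting signs. Four distinct points
$y_1,\dots,y_4$ on a circle satisfy a unique relation $\sum_ic_iy_i=0$ with
$\sum_ic_i=0$ and $c_4=1$. No $c_i$ is zero, and $K_X=\Q(c_1,c_2,c_3)$.

\begin{cor}\label{c.quad}
If a cyclic quadrilateral $X$ is subtransitive, then for every embedding
$\sigma\colon K_X\to\R$, exactly two of the numbers $\sigma c_i$ are positive.
The converse holds if the $c_i$ are algebraic.
\end{cor}

\pf Let $\sigma\colon K_X\to\C$ be any embedding. Then $X^\sigma$ is ellipsoidal
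iff there are unit vectors $u_1,\dots,u_4$ spanning $\C^3$ with
$\sum_i\sigma(c_i)u_i=0$. Equivalently, there are vectors of lengths
$|\sigma c_i|$ that sum to $0$ and span $\C^3$.

Such vectors exist iff each of the four lengths is smaller than the sum of the
other three. Indeed, equality forces the vectors to be parallel. If all four
inequalities are strict, there are two non-degenerate triangles that share a
side and have the given lengths as their other sides. Placing them in different
planes of $\R^3$ gives the vectors.

Since $\sum_i\sigma c_i=0$, strict inequality fails at $i$ exactly when
$\sigma c_j/\sigma c_i$ is a negative real number for all $j\ne i$. This happens
for some $i$ iff $\sigma$ is real and three of the $\sigma c_j$ have the same
sign. Now apply Theorem \ref{t.alg}.
\Qed

This completes the analysis of the kites of \cite{LRW2}, where the
transcendental case was proved.

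\begin{cor}
Let $-1<a<1$. The kite with vertices $(\pm1,0)$ and $(a,\pm\sqrt{1-a^2})$ is
subtransitive iff $a$ is algebraic and all its real conjugates lie in $(-1,1)$.
\end{cor}

\pf Here $(c_i)=(a-1,\,-a-1,\,1,\,1)$ and $K_X=\Q(a)$. A real embedding leaves
exactly two of these numbers positive iff $|\sigma a|<1$. If $a$ is
transcendental, then some real embedding has $\sigma a>1$.
\Qed

\section{Simplices and Isometry Groups}\label{s.simplex}

Let $d$ be a symmetric function on pairs from a finite set, zero on the diagonal
and positive elsewhere, and fix a point $o$ of the set. Then $d$ is the metric
of an affinely independent configuration iff the matrix
\[
\big(d(x,o)^2+d(y,o)^2-d(x,y)^2\big)_{x,y\ne o}
\]
is positive definite. This is an open condition. So if $S$ is dense, we can
\dfn{round} any affinely independent configuration into $\cE_S$: replace each
non-zero distance that is not in $S$ by a sufficiently close element of $S$,
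using the same replacement for equal distances. Every isometry remains an
isometry after rounding.

\pfof{Theorem \ref{t.eppa}}
We first show that the set of all partial isometries of an affinely independent
configuration $X$ is extendable. Place $X$ on a sphere centered at $0$, with $0$
outside its affine hull. Its Gram matrix is then positive definite and is
preserved by every partial isometry. Hence the Gaussian field
$G(x):=\langle x,\xi\rangle$ has full support in $\R^X$ and is consistent and
isometric. For each partial isometry $p$, the maps $f\mapsto f|_{\dom p}$ and
$f\mapsto f\circ p$ send $\Z^X$ onto $\Z^{\dom p}$. Theorem \ref{t.disc} with
$\Lambda=\Z^X$ and Proposition \ref{p.field} give the extension.

Now let $(X,d)\in\cE_S$. For small $\epsilon>0$, subtracting $2\epsilon$ from
every non-zero squared distance gives an affinely independent configuration
$X_\epsilon$ with the same partial isometries. Let $Y\subset\R^m$ be a
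configuration containing $X_\epsilon$ in which they all extend. Replace each
$y\in Y$ by $(y,\sqrt\epsilon\,e_y)\in\R^m\oplus\R^Y$, where the $e_y$ are the
standard basis vectors. This adds $2\epsilon$ to every non-zero squared
distance. The new configuration is affinely independent, has the same isometries
as $Y$, and contains a copy of $(X,d)$. Rounding it into $\cE_S$ leaves that
copy unchanged.
\Qed

A Polish group $\Gamma$ has \dfn{ample generics} if for every $n$, its action on
$\Gamma^n$ by simultaneous conjugation has a comeager orbit. We use the
following facts from Kechris and Rosendal \cite[Section 6]{KR} about a
Fra\"{i}ss\'e class $\mathcal K$ and the automorphism group $\Gamma$ of its
limit. Let $\mathcal K^n$ be the class of members of $\mathcal K$ equipped with
$n$ partial isomorphisms.
\begin{enumerate}
\item[(1)] If $\mathcal K$ has the Hrushovski property, then $\Gamma$ has an
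increasing sequence of compact subgroups with dense union.
\item[(2)] If every $\mathcal K^n$ has the joint embedding property and a
cofinal subclass with the amalgamation property, then $\Gamma$ has ample
generics.
\item[(3)] If $\Gamma$ has ample generics, then every homomorphism from $\Gamma$
to a separable topological group is continuous, and every subgroup of index less
than $2^{\aleph_0}$ is open.
\end{enumerate}

\begin{cor}
Let $S$ be a countable dense subset of $(0,\infty)$. The isometry group of the
Fra\"{i}ss\'e limit of $\cE_S$ has an increasing sequence of compact subgroups
with dense union, and it has ample generics. Hence it has both properties in
(3).
\end{cor}

\pf By Theorem \ref{t.eppa}, the members of $\cE_S^n$ whose $n$ maps are total
form a cofinal subclass. We verify joint embedding and amalgamation for it. The
case $n=0$ recovers the known fact that $\cE_S$ is a Fra\"{i}ss\'e class.

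For joint embedding, place $B_1$ and $B_2$ in orthogonal subspaces with their
circumcenters at $0$, and then translate $B_2$ by a non-zero vector orthogonal
to both subspaces. The union is affinely independent, and all distances between
$B_1$ and $B_2$ are equal. So any isometries of $B_1$ and $B_2$ combine to an
isometry of the union.

For amalgamation over a non-empty invariant subset $A$, place $B_i$ in
$E\oplus E_i$, where $E,E_1,E_2$ are mutually orthogonal, $E$ is the affine hull
of $A$, and $E\oplus E_i$ is that of $B_i$. The union is affinely independent.
An isometry of $B_i$ that preserves $A$ has the form
$(v,v_i)\mapsto(hv,h_iv_i)$, where $h_i$ is orthogonal and $h$ is the affine
isometry of $E$ determined by the restriction to $A$. Thus isometries of $B_1$
and $B_2$ that agree on $A$ combine to an isometry of the union.

In both cases, finish by rounding into $\cE_S$. Now apply (1)--(3).
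\Qed

\section{Some Open Problems}\label{s.open}

Theorem \ref{t.sub} places no bound on $m$, and the finite test of Theorem
\ref{t.alg} needs $K_X$ to be algebraic.

\begin{question}
Is subtransitivity decidable for configurations whose coordinates lie in an
explicitly presented, finitely generated subfield of\/ $\R$?
\end{question}

We have not estimated the constants in Proposition \ref{p.cancel}.

\begin{question}
Let $X\subset\Z^d$ lie on a sphere of radius $R$. How large must the dimension
of a finite transitive set containing a copy of $X$ be, in terms of $d$ and $R$?
\end{question}

Finally, the groups produced by Proposition \ref{p.field} are full symmetric
groups, whereas abelian groups suffice for the subtransitivity of simplices
\cite{Ka}.

\begin{question}
Does every finite spherical subset of\/ $\Q^d$ have a copy inside an orbit of a
finite solvable group of isometries?
\end{question}

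\end{document}
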